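\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}

\title{Split tangent sheaves on Fano varieties and the nef cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14E30, 14F10}
\keywords{Fano type variety, split tangent sheaf, foliation, nef cone}

\begin{document}

\begin{abstract}
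We give a short proof of H\"oring's theorem that the direct factors of the tangent sheaf of a variety of Fano type are algebraically integrable. The leaves are read off from the extremal rays of the nef cone, without a minimal model program, an induction or an algebraicity criterion for foliations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

A splitting of the tangent sheaf of a normal projective variety $X$ is a decomposition $T_X=V_1\oplus V_2$ into non-zero subsheaves. Products carry such a splitting, and the first step towards a converse is to integrate the direct factors. For Fano manifolds of dimension at most five this was done by Campana and Peternell \cite[Cor.3.7]{CP02}. H\"oring recently removed the bound on the dimension and allowed singularities. The purpose of this note is to give a short proof of his result:

\begin{theorem}[{\cite[Thm.1.1]{Hor26}}] \label{thm:main}
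Let $X$ be a $\Q$-factorial projective klt variety of Fano type. For every splitting $T_X=V_1\oplus V_2$, both $V_1$ and $V_2$ are integrable and have algebraic leaves.
\end{theorem}

Our argument produces the leaves directly, as fibres of morphisms that are defined on all of $X$:

\begin{corollary} \label{cor:fibrations}
In the situation of Theorem \ref{thm:main} there are fibrations $X\to B_1$ and $X\to B_2$ such that $V_i=T_{X/B_i}$. The induced morphism $X\to B_1\times B_2$ is finite and surjective.
\end{corollary}

As explained in \cite[Cor.1.2, Cor.1.3]{Hor26}, Theorem \ref{thm:main} and \cite[Thm.C]{DGP24} imply that the splitting comes from a product structure on a quasi-\'etale cover of $X$, and on $X$ itself if $X$ is a Fano manifold.

\subsection{Background and strategy of proof}

Beauville \cite{Bea00} conjectured that a splitting with integrable factors on a compact K\"ahler manifold is induced by a product structure on the universal cover; a proof is given in the recent preprint \cite{Ope26a}. He also observed that integrability can fail. According to the preprint \cite{Ope26b} it never fails on a rationally connected projective manifold: there a rational curve is extended to a map from $\PP^1\times\PP^1$ whose rulings are tangent to the two factors. Together with \cite[Thm.1.4]{Hor07} this gives another proof of the smooth case of Theorem \ref{thm:main}. The analogous statement for rationally connected klt varieties is false \cite[Ex.4.3]{Hor26}, and to our knowledge the only earlier proof of Theorem \ref{thm:main} in full generality is the original one.

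That proof is an induction on the dimension. Positivity theorems of Peternell, Ou and Jovinelly--Lehmann--Riedl show that $\det V_i^*$ is not pseudoeffective, so by \cite{BCHM10} a $\det V_i^*$-MMP ends with a Mori fibre space. The splitting is then pushed down to the base, which requires a local study of the multiple fibres. The induction starts with an algebraicity theorem for foliations on surfaces.

Our approach is closer to that of Campana and Peternell. For a Fano manifold they show that if both $\det V_i$ are nef, the associated morphisms define the foliations \cite[Thm.3.3, Prop.3.4]{CP02}. The obstacle is to prove nefness, since an elementary contraction can have very bad fibres. We avoid the determinants altogether, and replace the extremal rays of the Mori cone by those of the nef cone. Such a ray defines a fibration $f:X\to Y$, possibly birational, and the main observation is that
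$$
f_*\Omega_X^{[1]}\ \text{ is indecomposable.}
$$
Indeed this sheaf has rank $\dim Y$ and its first cohomology group is spanned by the class of an ample divisor on $Y$. A direct factor that carries this class must have full rank, because the top power of the class is not zero. Given a splitting of $T_X$, one of the sheaves $f_*V_i^*$ therefore vanishes, and then $V_i$ is tangent to the fibres of $f$. Sorting the extremal rays according to the index $i$ we obtain two morphisms whose relative tangent sheaves are $V_1$ and $V_2$.

Two ideas in this argument are borrowed. Bounding the rank of a direct factor by taking powers of a class in $H^1(X,\Omega_X)$ is how \cite[Prop.3.1]{CP02}, building on \cite[Lemma 3.1]{Bea00}, excludes splittings when $b_2(X)=1$. The use of fibres without one-forms to make a fibration compatible with a splitting is due to H\"oring \cite{Hor08}, \cite[Prop.3.1]{Hor26}. We do not use these statements themselves. All our inputs are listed in Section \ref{section:notation}, and none of them concerns splittings or integrability. For a Fano manifold they reduce to the cone and basepoint-free theorems, Kodaira-type vanishing and Hodge theory. In the singular case the main addition is the extension theorem for one-forms \cite{GKKP11}, on which the original proof also depends.

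\section{Notation and basic facts} \label{section:notation}

All varieties are irreducible and defined over $\C$. Our terminology follows \cite{Har77, KM98}. A fibration is a morphism $f:X\to Y$ of normal projective varieties with $f_*\sO_X=\sO_Y$; it may be birational. A curve is contracted by $f$ if its image is a point. We write $N^1(X)$ for the space of $\R$-Cartier divisors modulo numerical equivalence. A coherent sheaf is indecomposable if it is not the direct sum of two non-zero subsheaves.

\subsection{Relative tangent sheaves and Chern classes}

On a normal variety $X$ we set $T_X:=\Omega_X^*$ and $\Omega_X^{[1]}:=T_X^*$. For a morphism $f:X\to Y$ we denote by $T_{X/Y}\subset T_X$ the sheaf of derivations that annihilate $u\circ f$ for every local regular function $u$ on $Y$. It is saturated and closed under the Lie bracket. By generic smoothness its general leaf is a Zariski open subset of an irreducible component of a fibre of $f$. Thus $T_{X/Y}$ is integrable with algebraic leaves, and its rank is $\dim X-\dim f(X)$.

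Let $Z$ be a projective manifold. The first Chern class $c_1(L)\in H^1(Z,\Omega_Z)$ of a line bundle with transition functions $u_{ab}$ is the class of the \v{C}ech cocycle $(d\log u_{ab})$. It commutes with pull-back, and cup products of Chern classes compute intersection numbers up to a non-zero normalising constant. If $H^2(Z,\sO_Z)=0$, the Hodge decomposition and the Lefschetz theorem on $(1,1)$-classes show that $c_1$ induces an isomorphism
\begin{equation} \label{eq:lefschetz}
N^1(Z)\otimes_\R\C\ \simeq\ H^1(Z,\Omega_Z).
\end{equation}
In this case the intersection number of $\alpha\in H^1(Z,\Omega_Z)$ with a curve $C\subset Z$ is given by the pull-back of $\alpha$ to $H^1(\tilde C,\Omega_{\tilde C})\simeq\C$, where $\tilde C$ is the normalisation. In particular $\alpha\cdot C=0$ if $\alpha$ restricts to zero on a neighbourhood of $C$.

\subsection{Varieties of Fano type}

\begin{definition}
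A normal projective variety $X$ is of Fano type if $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample for some effective $\Q$-divisor $\Delta$.
\end{definition}

\begin{facts} \label{facts}
Let $X$ be a $\Q$-factorial variety of Fano type, so that $X$ is klt, and let $\pi:Z\to X$ be a log resolution with $Z$ projective.
\begin{enumerate}[(a)]
\item \emph{Cone and basepoint-free theorems} \cite[Thm.3.7, Thm.3.3]{KM98}. The cone $\overline{\mathrm{NE}}(X)$ is generated by finitely many curves, and every nef Cartier divisor on $X$ is semiample.
\item \emph{Vanishing.} For every fibration $f:X\to Y$ and every $q>0$ we have $R^q(f\circ\pi)_*\sO_Z=0$. Indeed $R^q\pi_*\sO_Z=0$ since klt singularities are rational \cite[Thm.5.22]{KM98}, and $R^qf_*\sO_X=0$ by the relative Kawamata--Viehweg theorem \cite[Thm.1-2-5]{KMM87}, since $-(K_X+\Delta)$ is $f$-ample.
\item \emph{Negativity lemma.} If a divisor $D$ on $Z$ has degree zero on all curves contracted by $\pi$, then $D=\pi^*\pi_*D$. This is \cite[Lemma 3.39]{KM98} applied to $\pm(D-\pi^*\pi_*D)$.
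\item \emph{Extension of one-forms} \cite[Thm.1.4]{GKKP11}. The sheaf $\pi_*\Omega_Z$ is reflexive, that is, $\pi_*\Omega_Z\simeq\Omega_X^{[1]}$.
\end{enumerate}
If $X$ is smooth we can take $Z=X$, and (c) and (d) are trivial.
\end{facts}

\section{Fibrations and direct images of one-forms}

No splitting of the tangent sheaf appears in this section. We prove a criterion for the direct image of the cotangent bundle to be indecomposable, and check it for the fibrations given by the extremal rays of the nef cone.

\subsection{An indecomposability criterion}

\begin{proposition} \label{prop:criterion}
Let $g:Z\to Y$ be a fibration from a projective manifold onto a variety of dimension $d>0$, and let $A$ be an ample line bundle on $Y$. Assume that
\begin{enumerate}[(i)]
\item the general fibre $G$ satisfies $H^1(G,\sO_G)=0$;
\item $H^2(Z,\sO_Z)=0$;
\item every divisor on $Z$ that has degree zero on all curves contracted by $g$ is numerically a multiple of $g^*A$.
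\end{enumerate}
Then $\sE:=g_*\Omega_Z$ is indecomposable.
\end{proposition}

\begin{proof}
\emph{Step 1. The sheaf $\sE$ is torsion-free of rank $d$.}
It is torsion-free because $\Omega_Z$ is torsion-free and $g$ is surjective. By generic smoothness, (i) and Hodge symmetry there is a smooth dense open subset $Y_0\subset Y$ over which $g$ is smooth and no fibre carries a non-zero one-form. Set $Z_0:=g^{-1}(Y_0)$. Then $g_*\Omega_{Z_0/Y_0}=0$, so pushing forward
$$
0\to g^*\Omega_{Y_0}\to\Omega_{Z_0}\to\Omega_{Z_0/Y_0}\to0
$$
gives $\sE|_{Y_0}\simeq\Omega_{Y_0}$.

\smallskip
\emph{Step 2. We have $h^1(Y,\sE)\leq1$.}
Fix a finite affine open cover $(U_a)$ of $Y$ that trivialises $A$. The Leray spectral sequence gives an injection
$$
\iota:H^1(Y,\sE)\hookrightarrow H^1(Z,\Omega_Z).
$$
Explicitly, $\iota$ regards an $\sE$-valued cocycle for the cover $(U_a)$ as an $\Omega_Z$-valued cocycle for the cover $(g^{-1}(U_a))$. Hence a class $\alpha$ in the image of $\iota$ restricts to zero on every $g^{-1}(U_a)$. A curve $C$ contracted by $g$ lies in one of these open sets. Using (ii) to identify $H^1(Z,\Omega_Z)$ with $N^1(Z)\otimes_\R\C$ as in \eqref{eq:lefschetz}, we obtain
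$$
\alpha\cdot C=0\qquad\text{for every curve $C$ contracted by $g$.}
$$
These linear equations have rational coefficients, so their space of solutions is spanned by classes of divisors. By (iii) it is the line $\C\,c_1(g^*A)$.

\smallskip
\emph{Step 3. Conclusion.}
Let $\sE=\sE_1\oplus\sE_2$. By Step 2 we may assume that $H^1(Y,\sE_2)=0$. If $u_{ab}$ are the transition functions of $A$, the forms $d\log(u_{ab}\circ g)$ define an $\sE$-valued cocycle whose class is mapped by $\iota$ to $c_1(g^*A)$. Its $\sE_2$-component is a coboundary. Thus $c_1(g^*A)$ is also represented by its $\sE_1$-component
$$
\theta_{ab}\in H^0(U_a\cap U_b,\sE_1)\subset H^0(g^{-1}(U_a\cap U_b),\Omega_Z).
$$
The cup power $c_1(g^*A)^d\in H^d(Z,\Omega_Z^d)$ is then represented, up to sign, by the cocycle
$$
\theta_{a_0a_1}\wedge\theta_{a_1a_2}\wedge\dots\wedge\theta_{a_{d-1}a_d}.
$$
This power is not zero, since $(g^*A)^d\cdot H^{\dim Z-d}>0$ for an ample divisor $H$ on $Z$. So one of these wedge products is non-zero. Its $d$ factors are local sections of $\sE_1$ that are linearly independent over $\C(Z)$, and a fortiori over $\C(Y)$. Hence $\rk\sE_1\geq d$. By Step 1 the sheaf $\sE_2$ is torsion-free of rank zero, so $\sE_2=0$.
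\end{proof}

\subsection{Extremal rays of the nef cone}

\begin{proposition} \label{prop:rays}
Let $X$ be a $\Q$-factorial variety of Fano type. There are fibrations $f_j:X\to Y_j$, $j=1,\dots,m$, such that no curve is contracted by all the $f_j$, and each sheaf $(f_j)_*\Omega_X^{[1]}$ is indecomposable.
\end{proposition}

\begin{proof}
By Fact \ref{facts}(a) there are curves $C_1,\dots,C_s$ such that the nef cone in $N^1(X)$ is defined by the inequalities $D\cdot C_k\geq0$. It is thus a rational polyhedral cone containing no line, so it is generated by Cartier divisors $L_1,\dots,L_m$ that span its extremal rays. These divisors are semiample. After replacing them by multiples we can write $L_j\sim f_j^*A_j$, where $f_j:X\to Y_j$ is a fibration, $A_j$ is ample and $\dim Y_j>0$. An ample class is a linear combination of the $L_j$, so no curve is contracted by all the $f_j$.

Fix $j$ and drop it from the notation. Let $\pi:Z\to X$ be a log resolution with $Z$ projective, and set $g:=f\circ\pi$. By Fact \ref{facts}(d) we have $f_*\Omega_X^{[1]}\simeq g_*\Omega_Z$, so it suffices to check the assumptions of Proposition \ref{prop:criterion}.

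Fact \ref{facts}(b) gives $R^1g_*\sO_Z=0$, and (i) follows by generic base change. The same fact applied to the map from $X$ to a point gives (ii).

For (iii) let $D$ be a divisor on $Z$ of degree zero on all curves contracted by $g$. By Fact \ref{facts}(c) we have $D=\pi^*M$ with $M:=\pi_*D$. Every curve in $X$ is the image of a curve in $Z$, so $M$ has degree zero on all curves contracted by $f$. Thus for every $k$ either $L\cdot C_k>0$, or $L\cdot C_k=M\cdot C_k=0$. It follows that $L+\varepsilon M$ and $L-\varepsilon M$ are both nef for small $\varepsilon>0$. Their sum $2L$ spans an extremal ray of the nef cone, so $M$ is numerically a multiple of $L$. Hence $D$ is numerically a multiple of $g^*A$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f_j:X\to Y_j$ be the fibrations given by Proposition \ref{prop:rays}. For every $j$ the sheaf
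$$
(f_j)_*\Omega_X^{[1]}\simeq(f_j)_*V_1^*\oplus(f_j)_*V_2^*
$$
is indecomposable. So there is a partition $\{1,\dots,m\}=J_1\sqcup J_2$ such that $(f_j)_*V_i^*=0$ for $j\in J_i$.

Let $j\in J_i$, and let $u$ be a regular function on an open subset $U\subset Y_j$. The map $\xi\mapsto\xi(u\circ f_j)$ on local sections $\xi$ of $V_i$ is a section of $V_i^*$ over $f_j^{-1}(U)$, hence it is zero. This means that $V_i\subset T_{X/Y_j}$. Consequently
$$
V_i\subset\sF_i:=\bigcap_{j\in J_i}T_{X/Y_j},
$$
and $\sF_i$ is the relative tangent sheaf of the morphism
$$
h_i:=(f_j)_{j\in J_i}:X\to\prod_{j\in J_i}Y_j.
$$
(An empty product is a point, and an empty intersection is $T_X$.)

The relative tangent sheaf of $(h_1,h_2)$ is $\sF_1\cap\sF_2$. This morphism contracts no curve, so it is finite and $\sF_1\cap\sF_2=0$. Since $V_1\subset\sF_1$ and $V_2\subset\sF_2$, we obtain
$$
\sF_1=V_1\oplus(\sF_1\cap V_2)=V_1,
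$$
and likewise $\sF_2=V_2$. Thus $V_i$ is the relative tangent sheaf of $h_i$. In particular it is integrable with algebraic leaves.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fibrations}]
Let $X\to B_i$ be the fibration in the Stein factorisation of $h_i$. Then $T_{X/B_i}\subset V_i$ are saturated subsheaves of $T_X$ of the same rank, so they coincide. The morphism $X\to B_1\times B_2$ contracts no curve, hence it is finite. It is surjective because
$$
\dim B_1+\dim B_2=2\dim X-\rk V_1-\rk V_2=\dim X. \qedhere
$$
\end{proof}

Finally, a two-dimensional variant of Beauville's example \cite[Sect.2.2]{Bea00} shows why we need the general fibres to have no one-forms.

\begin{example}
Let $E=\C/\Lambda$ be an elliptic curve with coordinate $z$, let $w$ be an affine coordinate on $\PP^1$, and let $g:Z=E\times\PP^1\to\PP^1$ be the projection. Assumptions (ii) and (iii) of Proposition \ref{prop:criterion} hold but (i) does not, and
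$$
g_*\Omega_Z\simeq\sO_{\PP^1}(-2)\oplus\sO_{\PP^1}
$$
is decomposable. Accordingly there is a splitting of $T_Z$ with no factor tangent to the fibres of $g$: take $V_1=T_{Z/E}$ and let $V_2$ be generated by $\partial_z+\partial_w$. A general leaf of $V_2$ meets $\{0\}\times\PP^1$ in a translate of $\Lambda$, so it is not algebraic.

The same assumption fails for the rationally connected klt variety of \cite[Ex.4.3]{Hor26}, which fibres over $\PP^1$ with general fibre $E\times\PP^2$.
\end{example}

\end{document}
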